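\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\hinf}{\mathcal{H}^\infty}
\newcommand{\hG}{\widehat{G}}
\newcommand{\class}{\mathcal{M}(I,\Delta,\rho)}
\DeclareMathOperator{\artanh}{artanh}

\title{Nonlinear superresolution in the 1-D acoustic reflection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A layered half space is to be recovered from its plane wave reflection response, known only in a band of frequencies and only up to noise. Multiple reflections make this problem nonlinear, and they crowd the arrivals so closely that the linear theory of superresolution does not apply. This paper determines when the problem is nevertheless well conditioned. Consider media whose layers have two-way travel time at least $\Delta$, and which transmit at least a fixed fraction, however small, of the incident energy at each frequency of the band $[-\Omega,\Omega]$. It is proved that (i) if $\Omega\Delta>2\pi$, the medium is a Lipschitz function of the data, and the condition number for $M$ layers has exact order $\log M$; (ii) if $\Omega\Delta<2\pi$, the condition number grows at least exponentially with $M$; and (iii) the stability estimate persists for records of finite duration and for bands that omit the low frequencies. The scattering need not be weak, and the travel times need not be equal or generic.
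\end{abstract}

\tableofcontents

\section{Introduction}

The impulse response of a layered acoustic medium is a train of delta functions. Gibson \cite{Gi12} expressed this train explicitly in terms of the medium, and gave an exact algorithm that recovers a generic medium from it. Part of his motivation was the prospect that superresolution \cite{CF} might extract the delta train from a measured, band-limited seismogram. His own analysis reveals the obstacle. The arrival times of multiple reflections are projections of lattice points, and in general they become arbitrarily dense, whereas stable superresolution requires separated spikes. He concluded that the deterministic theory should be practical in some regime of \emph{coarsely layered} media, and left that regime unquantified \cite[Sections~2.3, 7.3]{Gi12}.

The present paper identifies the regime. The idea is to bypass the delta train and estimate the medium directly from band-limited data. It turns out that only the \emph{reflectors} need to be separated, and by no more than would be required if there were no multiples at all. The results are:
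\begin{itemize}
\item Lipschitz stability of the full nonlinear problem whenever the layers are uniformly thicker than half the shortest wavelength;
\item the exact order, $\log M$, of the condition number for $M$ layers;
\item exponential instability on the other side of the threshold.
\end{itemize}
Section~\ref{sec-problem} formulates the problem, Section~\ref{sec-overview} describes the results and the method, and Section~\ref{sec-literature} compares them with earlier work.

\subsection{Problem statement}\label{sec-problem}

As in \cite{Gi12}, an $M$-layer \emph{model} $(\tau,R)$ consists of two-way travel times $\tau_0,\ldots,\tau_M>0$ and reflection coefficients $R_0,\ldots,R_M$ of modulus less than one. The $n$th reflector lies at time $t_n=\tau_0+\cdots+\tau_n$ and has transmission coefficient $T_n=\sqrt{1-|R_n|^2}$. In acoustics the $R_n$ are real. It is convenient to allow complex values, and to allow $R_n=0$.

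Write $\hat f(\omega)=\int f(s)e^{i\omega s}ds$, and let $\check F$ denote the inverse transform of $F$. The impulse response $G$, with all multiples included, is given by the standard formula (see \cite[Chapter~3]{FGPS})
\begin{equation}\label{product}
\hG=\frac ba,\qquad
\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}
=\prod_{n=0}^M\frac1{T_n}\begin{pmatrix}1&\bar R_ne^{-i\omega t_n}\\ R_ne^{i\omega t_n}&1\end{pmatrix}\qquad(\omega\in\mathbb R),
\end{equation}
where $n$ increases from left to right. The quantity $1-|\hG|^2=|a|^{-2}$ is the fraction of the incident energy that is transmitted.

Fix a compact frequency interval $I$, a time $\Delta>0$ and a number $0<\rho<1$. Let $\class$ denote the set of models, with any number of layers, such that
\begin{equation}\label{class}
\tau_n\geq\Delta\quad(1\leq n\leq M)\qquad\text{and}\qquad|\hG(\omega)|\leq\rho\quad(\omega\in I).
\end{equation}
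The second condition says that the medium is not opaque in the measured band. It can be checked on the data. Some condition of this kind is necessary, since a nearly perfect reflector hides whatever lies beneath it. As $\rho$ may be close to $1$, it does not confine the medium to the range of the Born approximation.

\medskip
\noindent\fbox{\parbox{.96\textwidth}{\textbf{Band-limited inverse problem.} Determine a model in $\class$ from the restriction of $\hG$ to $I$, given with error at most $\varepsilon$. How does the error in the model depend on $\varepsilon$ and on the number of layers?}}
\medskip

When $\varepsilon=0$, analytic continuation determines all of $\hG$. The issue is therefore stability.

\subsection{Overview of main results}\label{sec-overview}

Suppose that $|I|\Delta>4\pi$. Theorem~\ref{thm-main} bounds the total error in the reflection coefficients and reflector positions by $C\varepsilon\log(M+2)$, where $C$ depends only on $I,\Delta,\rho$. Deep reflectors carry the same weight in this estimate as shallow ones. For $I=[-\Omega,\Omega]$ the hypothesis reads $\Omega\Delta>2\pi$, which is the half-wavelength condition, but $I$ need not contain the origin. Theorem~\ref{thm-time} is the version for a seismogram of finite duration. Theorem~\ref{thm-sharp} shows that neither the threshold nor the logarithm can be improved.

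The proof, given in Section~\ref{sec-proof}, compares two models at every depth by means of an exact identity. One side of the identity depends linearly on the difference of the data, and is estimated by conservation of energy. The other side is the difference of the reflectivities plus a remainder, which is small wherever the nearby reflectors are weak. A nonlinear large sieve inequality shows that this is the case outside a bounded number of zones. No perturbation argument is available within those zones. Instead, an error invisible in the data is shown to decay so quickly above such a zone that Levinson's gap theorem forces it to vanish.

\subsection{Related literature}\label{sec-literature}

If multiples are neglected, then $\hG=\sum R_ne^{i\omega t_n}$ and the problem becomes sparse spike deconvolution \cite{SS}. Its theory was developed by Donoho \cite{Do} and by Cand\`es and Fernandez-Granda \cite{CF}. Moitra \cite{Mo} located the sharp threshold for the linear problem using Selberg's extremal functions, and proved exponential instability below it using two interlaced combs. The present results are the nonlinear counterpart of his, and both of those devices are used below.

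For the nonlinear problem, Bao and Triki \cite{BT} prove band-limited stability estimates for smooth one-dimensional media. Alberti, Petit and Santacesaria \cite{APS} give recovery guarantees for point scatterers that are weak and sufficiently separated. General theorems on finite-dimensional inverse problems \cite{Bo} yield Lipschitz estimates without controlling their dependence on the dimension. Gibson's later work \cite{Gi21} contains a trace formula for step media, of which Proposition~\ref{prop-sieve} is a band-limited version, and defers the question of quantitative stability.

For equal travel times, (\ref{product}) is the nonlinear Fourier series of \cite{TT}. With complete data, Bessonov and Gubkin \cite{BG1,BG2} prove stability estimates in which the weight of a coefficient decays exponentially with depth. The unweighted bound of order $\log M$ appears to be new even in that setting. The example showing that the logarithm is needed adapts a construction of Denisov \cite{De26}.

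\section{Solution to the band-limited problem}\label{sec-results}

\subsection{Key definitions: cells and model error}

Consider two models with $\tau_n,\tau_n'\geq\Delta$ for $n\geq1$. Primes will always refer to the second model. Each reflector lies at distance less than $\Delta/2$ from at most one reflector of the other model.

\begin{defn}[Cell]
A cell is either a pair of reflectors, one from each model, at distance less than $\Delta/2$, or a single reflector that has no such partner. In the latter case the other model is assigned the coefficient $0$ at the same position. The position of a cell is that of its first reflector, and the positions of the cells are denoted $x_1<x_2<\cdots$.
\end{defn}

Reflectors in distinct cells are at least $\Delta/2$ apart.

\begin{defn}[Model error]
If the $j$th cell has coefficients $R,R'$ at positions $s,s'$, set
\[
m_j=|R|+|R'|,\qquad e_j=|R-R'|+m_j\frac{|s-s'|}{\Delta}.
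\]
The error above time $t$ is $N(t)=\bigl(\sum_{x_j<t}e_j^2\bigr)^{1/2}$, and the total error is $N(\infty)$.
\end{defn}

\subsection{The stability theorems}

Set
\[
\Lambda=1+\min\Bigl\{\log(M+1),\ \sum_{n=0}^M|R_n|\Bigr\}.
\]
This quantity involves the first model only.

\begin{thm}\label{thm-main}
Let $|I|\Delta>4\pi$ and $0<\rho<1$. There is a constant $C=C(I,\Delta,\rho)$ such that any two models in $\class$ satisfy
\[
N(\infty)\leq C\Lambda\,\sup_{\omega\in I}|\hG(\omega)-\hG'(\omega)|.
\]
\end{thm}

Thus if the data carry error at most $\varepsilon$, every model in $\class$ that fits them to within $\varepsilon$ has total error at most $2C\Lambda\varepsilon$. In particular, each true reflector with $|R_n|>2C\Lambda\varepsilon$ is detected, and is located to within $2C\Lambda\varepsilon\Delta/|R_n|$. The number of layers need not be known. For media with $\sum|R_n|$ bounded, the estimate does not depend on $M$ at all.

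\begin{thm}\label{thm-time}
Let $I,\Delta,\rho$ be as above and let $p\geq0$. Let $w$ be a wavelet with $|w(s)|\leq C_0\exp(-c_0|s|^{2/3})$, $c_0>0$, such that $\hat w$ has no zero on $I$. There is a constant $C=C(I,\Delta,\rho,w,p)$ such that, for any two models in $\class$ and every $t$,
\[
N(t)\leq C\Lambda\int_{\mathbb R}\frac{|(w*G)(u)-(w*G')(u)|}{(1+(u-t)_+)^p}\,du.
\]
\end{thm}

The hypothesis admits Ricker wavelets, as well as strictly band-limited ones. Since $\|w*G\|_2\leq\|w\|_2$, the part of the integral beyond $t+L$ is $O(L^{1/2-p})$ for $p>1/2$. So a record that ends at time $t+L$ determines the layers above $t$, with a truncation error smaller than any power of $1/L$.

Define the condition number $\kappa(M)$ to be the supremum of $N(\infty)/\sup_I|\hG-\hG'|$ over pairs of \emph{real} models in $\class$ with at most $M$ layers and with $N(\infty)>0$.

\begin{thm}\label{thm-sharp}
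Let $I=[-\Omega,\Omega]$ and $0<\rho<1$. There are constants $c,C>0$ such that, for all large $M$,
\[
c\log M\leq\kappa(M)\leq C\log M\quad\text{if }\ \Omega\Delta>2\pi,\qquad\quad
\kappa(M)\geq e^{cM}\quad\text{if }\ \Omega\Delta<2\pi.
\]
\end{thm}

The upper bound is contained in Theorem~\ref{thm-main}. The lower bounds are proved in Section~\ref{sec-lower}.

\subsection{Transfer matrices and a nonlinear large sieve}

Identify depth with two-way time $t$. Let $Y(t,\omega)$ be the matrix, left continuous in $t$, that propagates the downgoing and upgoing amplitudes. It equals $\operatorname{diag}(e^{i\omega t/2},e^{-i\omega t/2})$ for $t\leq t_0$, it satisfies $\partial_tY=\operatorname{diag}(i\omega/2,-i\omega/2)Y$ between reflectors, and
\[
Y(t_n+)=\frac1{T_n}\begin{pmatrix}1&-\bar R_n\\-R_n&1\end{pmatrix}Y(t_n).
\]
Set $\varphi=Y(0,1)^T$ and $\psi=Y(1,\hG)^T$. By (\ref{product}), $\psi_2=0$ below the last reflector. Moreover
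\begin{equation}\label{su}
\psi_1\varphi_2-\psi_2\varphi_1=1,\qquad\text{and}\qquad\psi=(\bar\varphi_2,\bar\varphi_1)^T+\hG\varphi\quad(\omega\in\mathbb R).
\end{equation}
Define
\[
r_t=\psi_2/\psi_1,\qquad\ell_t=\varphi_1/\varphi_2,\qquad a_t=e^{i\omega t/2}\varphi_2.
\]
Thus $r_t$ and $\ell_t$ are the responses of the parts of the medium below and above $t$. At the top, $(r_t,\ell_t,a_t)=(e^{-i\omega t}\hG,0,1)$. At the bottom, $r_t=0$ and $a_t=a$. Across a homogeneous stretch of length $s$,
\begin{equation}\label{free}
r_t=e^{i\omega s}r_{t+s},\qquad\ell_{t+s}=e^{i\omega s}\ell_t,\qquad a_{t+s}=a_t,
\end{equation}
and across a reflector,
\begin{equation}\label{jump}
r_{t_n}=\frac{R_n+r_{t_n+}}{1+\bar R_nr_{t_n+}},\qquad
\ell_{t_n+}=\frac{\ell_{t_n}-\bar R_n}{1-R_n\ell_{t_n}},\qquad
a_{t_n+}=a_{t_n}\frac{1-R_n\ell_{t_n}}{T_n}.
\end{equation}
Let $\hinf$ denote the bounded analytic functions in the half plane $y=\operatorname{Im}\omega>0$. The recursions show that $r_t,\ell_t\in\hinf$ have norm less than one, and that $a_t^{\pm1}\in\hinf$. If the reflectors are $\Delta$-separated, then also
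\begin{equation}\label{delay}
|\ell_tr_t|\leq e^{-\Delta y},\qquad
\log a_t+\sum_{t_n<t}\log T_n=\sum_{t_n<t}\log(1-R_n\ell_{t_n})\in e^{i\omega\Delta}\hinf.
\end{equation}

\begin{prop}\label{prop-sieve}
Suppose $\tau_n\geq\Delta$ for $n\geq1$, and set $E=-\sum_n\log(1-|R_n|^2)$. For every bounded interval $I$,
\[
\Bigl(|I|-\frac{2\pi}\Delta\Bigr)E\leq-\int_I\log(1-|\hG|^2)\,d\omega\leq\Bigl(|I|+\frac{2\pi}\Delta\Bigr)E.
\]
\end{prop}

\begin{proof}
Selberg's construction \cite{Va} provides integrable entire functions $k_\pm$ of exponential type at most $\Delta$, with $k_-\leq\mathbf 1_I\leq k_+$ on $\mathbb R$ and $\int k_\pm=|I|\pm2\pi/\Delta$. The functions $k_\pm e^{i\omega\Delta}$ belong to the Hardy space $\mathcal H^1$, whose members have integral zero. Hence (\ref{delay}) gives $\int k_\pm\log|a|^2=E\int k_\pm$. The result follows because $\log|a|^2=-\log(1-|\hG|^2)\geq0$.
\end{proof}

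Consequently, if $|I|\Delta>4\pi$, every model in $\class$ satisfies
\begin{equation}\label{energy}
\sum_n|R_n|^2\leq E\leq2\log\frac1{1-\rho^2},\qquad 1-|R_n|^2\geq(1-\rho^2)^2.
\end{equation}

\section{Lower bounds for the condition number}\label{sec-lower}

Take $\Delta=1$. Both examples rest on the following consequence of the Fej\'er--Riesz theorem and Schur's algorithm \cite[Lecture~1]{TT}. Every trigonometric polynomial $b=\sum_{n_0}^{n_1}b_ne^{i\omega n}$ with real coefficients arises in (\ref{product}) from a real model with reflectors at $n_0,\ldots,n_1$. The corresponding $a$ is the outer function of $e^{i\omega}$ with $|a|^2=1+|b|^2$ and positive mean. Translating a model by $s$ multiplies $b$ by $e^{i\omega s}$, so the origin of time is immaterial.

\subsection{Exponential instability below the threshold}

Let $\Omega<2\pi$ and choose $q$ with $\sin^2(\Omega/4)<q<1$. The odd polynomial
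\[
V(x)=x\sum_{k\geq qM}\binom Mkx^{2k}(1-x^2)^{M-k}
\]
has degree at most $2M+1$ and satisfies $|V|\leq1$ on $[-1,1]$. By Hoeffding's inequality, $|V(x)|\leq e^{-cM}$ for $|x|\leq\sin(\Omega/4)$, and $V\geq1/2$ on a fixed interval $[x_*,1]$ once $M$ is large. Set
\[
F(\omega)=e^{i(2M+1)\omega/4}V(\cos(\omega/4)),\qquad b_\pm(\omega)=\tfrac\rho2\bigl(F(\omega)\pm F(\omega+2\pi)\bigr).
\]
Then $F$ is a real polynomial in $e^{i\omega/2}$. The frequencies of $b_+$ are $0,\ldots,M$, and those of $b_-$ are $\frac12,\ldots,M+\frac12$. So $b_\pm$ define two interlaced real $M$-layer models, with $|\hG_\pm|\leq|b_\pm|\leq\rho$.

Now $F(\omega+2\pi)=\pm ie^{i(2M+1)\omega/4}V(\sin(\omega/4))$ is in quadrature with $F(\omega)$. Therefore $|b_+|=|b_-|$, and the two models have the same $a$. It follows that
\[
|\hG_+-\hG_-|=|b_+-b_-|/|a|\leq|V(\sin(\omega/4))|\leq e^{-cM}\qquad(|\omega|\leq\Omega).
\]
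On the other hand, (\ref{delay}) gives $E=\frac1{2\pi}\int_{-\pi}^\pi\log(1+|b_+|^2)\geq c$. Every cell is a single reflector, so $N(\infty)^2\geq\sum|R_n|^2\geq\frac12\min\{1,E\}$. This proves the last assertion of Theorem~\ref{thm-sharp}.

\subsection{Necessity of the logarithm}

Following \cite{De26}, stack many slabs that reflect in adjacent narrow bands. Each slab shifts the phase of the waves it transmits, and these shifts add up like a harmonic series.

Fix a non-zero even real function $\beta\in C_c^\infty(-\frac12,\frac12)$, and let $\lambda\in[\lambda_0,2\lambda_0]$ with $\lambda_0$ small. Put $h_\lambda=\frac12\log(1+\lambda^2\beta^2)$ and $\mu_\lambda=\int h_\lambda$. For a large integer $K$ and $K<k\leq2K$, define a $2\pi$-periodic function by
\[
b_k(\omega)=\lambda e^{i\gamma_k}\beta(K\omega-k)+\lambda e^{-i\gamma_k}\beta(K\omega+k)\quad(|\omega|\leq\pi),\qquad\gamma_k=\tfrac2\pi\mu_\lambda\log(k-K).
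\]
Its Fourier coefficients are real, and their $\ell^1$ norm $\|b_k\|_W$ is $O(\lambda)$. Truncating the series at degree $K^2$ causes an error in $\|\cdot\|_W$ that is $O(K^{-\infty})$, that is, smaller than any power of $1/K$. The $k$th slab is the model given by the truncated series, translated by $3kK^2$. The slabs are disjoint, and together they form a model with $O(K^3)$ layers.

The outer function of $b_k$ is $a_k=\exp(u_k+i\tilde u_k)$, where $u_k(\omega)=h_\lambda(K\omega-k)+h_\lambda(K\omega+k)$ and the tilde denotes the conjugate function. The map $b\mapsto a$ is Lipschitz on a small ball of $\|\cdot\|_W$. At each $\omega$, all but at most one of the untruncated slab matrices are diagonal and unitary. Multiplying them gives, for $|K\omega-k|\leq\frac12$,
\begin{equation}\label{stack}
\hG(\omega)=e^{3ikK^2\omega}\,\frac{b_k}{a_k}\exp\Bigl(-2i\sum_{K<j<k}\tilde u_j\Bigr)+O(K^{-\infty}).
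\end{equation}
The conjugate formula holds on the mirrored arcs, and $\hG=O(K^{-\infty})$ on the rest of the period. In particular $|\hG|\leq\rho$ everywhere if $\lambda_0$ is small.

The conjugation kernel is $\frac1{2\pi}\cot\frac x2=\frac1{\pi x}+O(1)$. So on the $k$th arc $\tilde u_k=O(1)$ and, for $j<k$,
\[
\tilde u_j=\frac{\mu_\lambda}{\pi(k-j)}+O\bigl((k-j)^{-2}+K^{-1}\bigr),
\]
with the same bounds for the $\lambda$-derivatives of the error terms. Thus $\gamma_k$ cancels the unbounded part of the phase in (\ref{stack}), and the main term there is Lipschitz in $\lambda$, uniformly in $K$ and $\omega$.

Take $\lambda=\lambda_0$, and define a second model by choosing $\lambda'$ with $\mu_{\lambda'}-\mu_\lambda=\pi^2/(2\log K)$. Then $\lambda'-\lambda=O(1/\log K)$, whence
\[
\sup_{\mathbb R}|\hG-\hG'|\leq C/\log K.
\]
But $\gamma_k'-\gamma_k\to\pi$ uniformly for $k\geq3K/2$. For these $k$, $\|b_k-b_k'\|_2=(2+o(1))\|b_k\|_2$, and $\|b_k\|_2^2\geq c/K$.

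It remains to pass from $b_k$ to the reflection coefficients of the slab. In a model with unit travel times, $R_n$ is the constant term of $r_{t_n}$. So (\ref{jump}) gives
\[
\|r_{t_{n+1}}\|_W\leq\frac{\|r_{t_n}\|_W-|R_n|}{1-|R_n|\,\|r_{t_n}\|_W},\quad\text{that is,}\quad
\artanh\|r_{t_{n+1}}\|_W\leq\artanh\|r_{t_n}\|_W-\artanh|R_n|.
\]
Applied to a single slab, this yields $\sum|R_n|=O(\lambda_0)$. By expanding (\ref{product}) and using Young's inequality, the coefficient sequence of $b$ differs from $(R_n)$ by a relative error $O(\lambda_0^2)$ in $\ell^2$. Each slab with $k\geq3K/2$ therefore contributes at least $c/K$ to $N(\infty)^2$. Hence $N(\infty)\geq c$, and $\kappa(M)\geq c\log M$ for all large $M$.

\section{Proof of Theorems~\ref{thm-main} and \ref{thm-time}}\label{sec-proof}

Rescale so that $\Delta=1$. Replacing $R_n$ by $R_ne^{i\omega_0t_n}$ translates $\hG$ by $\omega_0$, and changes each $e_j$ by at most a factor $1+|\omega_0|$. After modulating $w$ in the same way, one may assume that
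\[
I=[-\Omega,\Omega],\qquad\Omega>2\pi.
\]
Fix $\Omega_1\in(2\pi,\Omega)$ and a real function $\chi$ of Gevrey class $3/2$, supported in $I$ and equal to $1$ on $[-\Omega_1,\Omega_1]$. Reflectors may lie anywhere on the real line. Constants $c,C>0$ may depend on $I,\rho,p,w$ but not on the models. For any quantity $X$ attached to a model, write $[X]=X-X'$.

\subsection{Comparison of two models at a given depth}

The following cross products are of the kind used in proofs of the Borg--Marchenko theorem \cite{Be}. At depth $t$, set
\[
F^+=\psi_2\varphi_2'-\varphi_2\psi_2',\qquad F^-=\varphi_1\psi_1'-\psi_1\varphi_1',\qquad g=a_t/a_t'.
\]
The first relation in (\ref{su}) reads $\psi_1\varphi_2(1-\ell r)=1$, so that
\begin{equation}\label{F}
F^+=\frac{g^{-1}r}{1-\ell r}-\frac{g\,r'}{1-\ell'r'},\qquad
F^-=\frac{g\,\ell}{1-\ell'r'}-\frac{g^{-1}\ell'}{1-\ell r}.
\end{equation}
Thus $F^\pm\in\hinf$. The second relation in (\ref{su}) gives, for real $\omega$,
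\begin{equation}\label{identity}
F^+-\overline{F^-}=[\hG]\varphi_2\varphi_2'+\overline{[\hG]\varphi_1\varphi_1'}.
\end{equation}
Let $f_t$ be the tempered distribution whose Fourier transform is (\ref{identity}). Its in-band part is measured by
\[
\nu_t=\int|(\check\chi*f_t)(s)|\,e^{-\sqrt{|s|}}\,ds.
\]

\begin{defn}[Noise bound]
A noise bound is a positive non-decreasing function $\epsilon$ on $\mathbb R$ such that $\epsilon(t+s)\leq(1+s)^p\epsilon(t)$ for $s\geq0$, and such that
\[
\Bigl(\sum_{t\in\mathcal T}\nu_t^2\Bigr)^{1/2}\leq\epsilon(\max\mathcal T)
\]
for every finite $\frac12$-separated set $\mathcal T$.
\end{defn}

\begin{prop}\label{prop-core}
If $\epsilon$ is a noise bound for two models in $\mathcal M(I,1,\rho)$, then $N(t)\leq C\epsilon(t)$ for all $t$.
\end{prop}

Section~\ref{sec-noise} deduces the theorems from this proposition, which is proved in Section~\ref{sec-core}.

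\subsection{Causal estimates}\label{sec-causal}

This subsection uses only separation and (\ref{energy}), both of which survive the deletion of cells. Write $H\prec\lambda$ to mean that
\[
|H(\omega)|\leq C\lambda(1+|\omega|)^Ce^{C/y}\qquad(0<y\leq1).
\]
A \emph{test function at $s$} is a smooth function $\theta$ supported in $[s-1,s+1]$. Let $\|\theta\|$ denote its $C^d$ norm, for a fixed and sufficiently large $d$.

\begin{lem}\label{lem-causal}
If $H\in\hinf$ and $H\prec\lambda$, then $\check H$ is supported in $[0,\infty)$, and $|\langle\check H,\theta\rangle|\leq C\lambda e^{C\sqrt{|s|}}\|\theta\|$ for every test function at $s$.
\end{lem}

\begin{proof}
The support statement is standard. In $\langle\check H,\theta\rangle=\frac1{2\pi}\int H(\omega)\hat\theta(-\omega)\,d\omega$, move the contour to $y=(1+|s|)^{-1/2}$ and use $|\hat\theta(-\omega)|\leq Ce^{y|s|}(1+|\omega|)^{-d}\|\theta\|$.
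\end{proof}

Call $t$ \emph{admissible} if no cell has one reflector $<t$ and another $\geq t$. Each $x_j$ is admissible, and every interval of length one contains an admissible point. Write $r_k,\ell_k$ for the values at $t=x_k$. If a model has coefficient $R$ at position $x_k+u$ in the $k$th cell, put $P_k=Re^{i\omega u}$ and $\tilde P_k=\bar Re^{-i\omega u}$. Then $[P_k],[\tilde P_k]\prec e_k$. Finally, set
\[
m(\alpha,\beta)=\Bigl(\sum_{\alpha<x_k<\beta}m_k^2\Bigr)^{1/2},\qquad m=m(-\infty,\infty)\leq C.
\]

\begin{lem}\label{lem-differences}
For every $t$ one has $r_t,\ell_t\prec m$ and $a_t^{\pm1}\prec1$. For admissible $t$,
\begin{equation}\label{expansion}
[r_t]=\sum_{x_k\geq t}e^{i\omega(x_k-t)}q_{t,k},\qquad
[\ell_t]=\sum_{x_k<t}e^{i\omega(t-x_k)}\tilde q_{t,k},
\end{equation}
where $q_{t,k}\in\hinf$, $q_{t,k}-[P_k]\prec me_k$ and $\tilde q_{t,k}+[\tilde P_k]\prec me_k$. Moreover $[\ell_t]\prec N(t)$ and $g^{\pm1}-1\prec N(t)$.
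\end{lem}

\begin{proof}
In (\ref{jump}), a reflector increases $|r|$ or $|\ell|$ by at most $|R_n|$. Together with (\ref{free}) and Young's inequality, this gives $r_t,\ell_t\prec m$ and
\begin{equation}\label{young}
\|(r_k)\|_{\ell^2}+\|(\ell_k)\|_{\ell^2}\leq Cm/y.
\end{equation}
By (\ref{delay}), (\ref{energy}) and the Cauchy--Schwarz inequality, $|\log a_t|\leq C/y$.

Put $z=e^{i\omega(x_{k+1}-x_k)}r_{k+1}$, with $z=0$ for the last cell. Then $r_k=(P_k+z)/(1+\tilde P_kz)$. The products $\tilde P_kz$, $\tilde P_kz'$ and $\tilde P_k'z'$ are bounded in modulus by the coefficients of the cell, so (\ref{energy}) keeps all the denominators below away from zero. Changing first $z$ and then the reflector gives
\[
[r_k]=U_k[z]+q_k,\qquad U_k=\frac{1-P_k\tilde P_k}{(1+\tilde P_kz)(1+\tilde P_kz')},\qquad
q_k=\frac{P_k+z'}{1+\tilde P_kz'}-\frac{P_k'+z'}{1+\tilde P_k'z'}.
\]
Since $\frac{P+z'}{1+\tilde Pz'}=P+z'-\frac{\tilde Pz'(P+z')}{1+\tilde Pz'}$ and $z'\prec m$, one has $q_k-[P_k]\prec me_k$. Also $|\log U_k|\leq Cm_k(m_k+|r_{k+1}|+|r_{k+1}'|)$, so $\sum|\log U_k|\leq Cm^2/y$ by (\ref{young}). Any product $U$ of distinct factors $U_k$ therefore satisfies $U-1\prec m$. Iteration gives the first expansion.

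The second follows in the same way from $\ell_{k+1}=e^{i\omega(x_{k+1}-x_k)}(\ell_k-\tilde P_k)/(1-P_k\ell_k)$. It shows that $[\ell_t]\prec N(t)$ and, by Young's inequality, that $\|([\ell_k])_{x_k<t}\|_{\ell^2}\prec N(t)$. Hence, by (\ref{delay}) and (\ref{young}),
\[
|\log g|\leq C\sum_{x_k<t}\bigl(|[P_k]|\,|\ell_k|+m_k|[\ell_k]|+m_ke_k\bigr)\prec N(t).
\]
As $g^{\pm1}\prec1$, the last assertion follows from $|e^\zeta-1|\leq|\zeta|\max\{1,|e^\zeta|\}$.
\end{proof}

Set $W=(1-\ell r)^{-1}(1-\ell'r')^{-1}$. By (\ref{delay}), $W^{\pm1}\prec1$ and $W-1\prec m$. Formula (\ref{F}) may be rewritten as
\begin{equation}\label{F2}
\begin{split}
F^+&=W[r]+Wrr'[\ell]+\frac{(g^{-1}-1)r}{1-\ell r}-\frac{(g-1)r'}{1-\ell'r'},\\
F^-&=W[\ell]-W[\ell^2r]+\frac{(g-1)\ell}{1-\ell'r'}-\frac{(g^{-1}-1)\ell'}{1-\ell r}.
\end{split}
\end{equation}
The next lemma compares $f_t$ with the difference of the reflectivities,
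\[
\mu_t(s)=\sum_nR_n\delta(s+t-t_n)-\sum_nR_n'\delta(s+t-t_n').
\]
Its point is that the factor $m$ can be replaced by the strength of the nearby reflectors.

\begin{lem}\label{lem-local}
Let $t$ be admissible, let $\theta$ be a test function at $s$, and put $L=|s|+2$. Then
\[
|\langle f_t-\mu_t,\theta\rangle|\leq Ce^{C\sqrt L}\,m(t-L,t+L)\,N(t+L)\,\|\theta\|.
\]
\end{lem}

\begin{proof}
Delete the cells with $|x_k-t|\geq L$, but keep the original $g$ in (\ref{F}). By (\ref{free}) and (\ref{jump}), this alters $r,\ell,r',\ell'$, and hence $F^\pm$, by elements of $e^{i\omega(L-1/2)}\hinf$. Neither $\langle f_t,\theta\rangle$ nor $\langle\mu_t,\theta\rangle$ is affected. For the truncated models $m=m(t-L,t+L)$, and the total error is at most $N(t+L)$. The original $g$ satisfies $g^{\pm1}-1\prec N(t)$. So Lemma~\ref{lem-differences} and (\ref{F2}) give
\[
F^+-\sum_{x_k\geq t}e^{i\omega(x_k-t)}[P_k]\prec mN(t+L),\qquad
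F^-+\sum_{x_k<t}e^{i\omega(t-x_k)}[\tilde P_k]\prec mN(t+L).
\]
For real $\omega$, the first sum plus the conjugate of the second is $\hat\mu_t$. Now apply Lemma~\ref{lem-causal}.
\end{proof}

\subsection{Propagation of the data error}\label{sec-noise}

For real $\omega$ put $A_t=e^{i\omega t/2}\bar\varphi_2$ and $B_t=e^{i\omega t/2}\varphi_1$. These form the first row of $e^{i\omega t/2}Y$. The following lemma is a version of the orthogonality relation for Krein systems (see \cite{De06}).

\begin{lem}\label{lem-bessel}
For a model in $\mathcal M(I,1,\rho)$, a $\frac12$-separated set $\mathcal T$, and $h\in L^2(I)$,
\[
\sum_{t\in\mathcal T}\Bigl(\Bigl|\int_IhA_t\Bigr|^2+\Bigl|\int_IhB_t\Bigr|^2\Bigr)\leq C\|h\|_2^2.
\]
\end{lem}

\begin{proof}
Let $\mathbf e$ be a standard basis vector, and consider the wave field
\[
(u,v)^T(t,s)=\int_Ih(\omega)e^{-i\omega s}Y(t,\omega)\mathbf e\,d\omega.
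\]
Between reflectors $\partial_tu=-\frac12\partial_su$ and $\partial_tv=\frac12\partial_sv$, and $|u|^2-|v|^2$ is continuous across reflectors. Hence $\Phi(t)=\int_{-\infty}^{-t/2}(|u|^2-|v|^2)\,ds$ is continuous, and $d\Phi/dt=-|u(t,-t/2)|^2$ between reflectors. Above and below all the reflectors, $Y$ is bounded on $I$ by (\ref{class}), so that $|\Phi|\leq C\|h\|_2^2$ there. Thus
\[
\int|u(t,-t/2)|^2dt\leq C\|h\|_2^2.
\]
The function $u(t,-t/2)$ is $\int hA_t$ or $\int hB_t$. Between reflectors its derivative is the same expression with $i\omega h$ in place of $h$. Each $t\in\mathcal T$ lies in an interval of length $\frac12$ on which it is smooth, and these intervals have bounded overlap. Sobolev's inequality on them completes the proof.
\end{proof}

\begin{lem}\label{lem-products}
For two models in $\mathcal M(I,1,\rho)$, a $\frac12$-separated set $\mathcal T$, and $i=1,2$,
\[
\Bigl(\sum_{t\in\mathcal T}\Bigl|\int_Ih\,\varphi_i(t)\varphi_i'(t)\,d\omega\Bigr|^2\Bigr)^{1/2}\leq C\Lambda\|h\|_{L^\infty(I)}.
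\]
\end{lem}

\begin{proof}
One has $\varphi_2\varphi_2'=a_t\bar A_t'$ and $\varphi_1\varphi_1'=\tilde a_tB_t'$, where $\tilde a_t=e^{-i\omega t/2}\varphi_1$. Let $n=n(t)$ be the number of reflectors of the first model above $t$, and put $\pi_n=T_0\cdots T_{n-1}\in[c,1]$. The jump relation for $Y$ gives
\[
\pi_na_t=1-\sum_{k<n}\pi_kR_kB_{t_k},\qquad\pi_n\tilde a_t=-\sum_{k<n}\pi_k\bar R_k\bar A_{t_k}.
\]
The constant term is handled by Lemma~\ref{lem-bessel}. By the dual form of that lemma, the part $\Sigma_J$ of either series over an index set $J$ satisfies $\|\Sigma_J\|_{L^2(I)}^2\leq C\sum_J|R_k|^2$.

Now argue as in the Rademacher--Menshov theorem. The range $0\leq k<n(t)$ is a union of dyadic blocks, with at most one of each length. Fix a length, and group the points $t$ according to their block $J$. Lemma~\ref{lem-bessel}, applied to the second model and to $h\Sigma_J$, bounds the squared contribution of that length by
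\[
C\sum_J\|h\Sigma_J\|_2^2\leq C\|h\|_\infty^2\sum_k|R_k|^2\leq C\|h\|_\infty^2.
\]
There are at most $1+\log_2(M+1)$ lengths. Alternatively, treating each term of the series separately gives the bound $C(1+\sum|R_k|)\|h\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Lemma~\ref{lem-products} to (\ref{identity}) with $h=\chi[\hG]e^{\mp i\omega s}$, and use Minkowski's inequality in $s$. This shows that any constant greater than $C\Lambda\sup_I|[\hG]|$ is a noise bound. Proposition~\ref{prop-core}, with $p=0$, gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-time}]
The function $\chi/\hat w$ has compact support and is of Gevrey class $3/2$. Its inverse transform $k$ is therefore $O(\exp(-c|s|^{2/3}))$, along with each derivative. Put
\[
J_{i,t}(v)=\frac1{2\pi}\int\frac\chi{\hat w}\,e^{i\omega v}\varphi_i(t)\varphi_i'(t)\,d\omega.
\]
Here $\varphi_i\varphi_i'=e^{-i\omega t}H$, where $H=a_ta_t'$ or $H=a_ta_t'\ell_t\ell_t'$, so $H\prec1$ and $J_{i,t}(v)=(k*\check H)(t-v)$. For $v>t$, Lemma~\ref{lem-causal} and a partition of unity give
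\[
|J_{i,t}(v)|\leq C\sum_{L\geq0}e^{C\sqrt L-c(v-t+L)^{2/3}}\leq C(1+v-t)^{-p-1}.
\]
Combined with Lemma~\ref{lem-products}, this bounds the $\ell^2(\mathcal T)$ norm of $J_{i,t}(v)$ by $C\Lambda(1+(v-\max\mathcal T)_+)^{-p}$ for all $v$. By (\ref{identity}),
\[
(\check\chi*f_t)(s)=\int[w*G](u)J_{2,t}(u-s)\,du+\overline{\int[w*G](u)J_{1,t}(u+s)\,du}.
\]
Minkowski's inequality now shows that the right-hand side in Theorem~\ref{thm-time}, if finite, becomes a noise bound on adding any positive constant. Proposition~\ref{prop-core} applies.
\end{proof}

\subsection{Isolating a single cell}

The threshold $\Omega_1>2\pi$ enters through the next lemma, whose method of canonical products and multipliers is classical \cite{Le}. For an integer $Q\geq2$, put
\[
\sigma_Q(s)=c_1\frac{\min\{|s|,Q\}}{\log Q},
\]
where $c_1>0$ is a small constant. This function is subadditive, and Lipschitz uniformly in $Q$. No constant below depends on $Q$.

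\begin{lem}\label{lem-isolate}
For each cell $j$ and each $Q$ there is a function $K$ with spectrum in $[-\Omega_1,\Omega_1]$ such that
\[
e_j\leq C|\langle\mu_{x_j},K\rangle|,\qquad|K^{(i)}(s)|\leq C\exp\bigl(-\sigma_Q(s)-c|s|^{2/3}\bigr)\quad(0\leq i\leq d).
\]
\end{lem}

\begin{proof}
Translate so that $x_j=0$. For $|n|\geq2$, let $\lambda_n=n+\eta_n$ be the reflector of the first model in $[n-\frac12,n+\frac12)$, or $n$ itself if there is none. Set
\[
Z(z)=\prod_{n\geq2}(1-z/\lambda_n)(1-z/\lambda_{-n}).
\]
On $[0,\frac12]$ the factors are bounded below and equal $1+O(n^{-2})$, so $|Z|\geq c$ there. For $|\operatorname{Im}z|\geq1$, the quotient of $Z$ by $\prod_{n\geq2}(1-z^2/n^2)$ is the product over $|n|\geq2$ of $(1+\eta_n/(n-z))/(1+\eta_n/n)$. The terms with $|n|\leq2|z|$ contribute $O(\log(2+|z|))$ to its logarithm, and the others contribute $O(1)$. Hence
\[
|Z(z)|\leq C(1+|z|)^Ce^{\pi|\operatorname{Im}z|}.
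\]
This extends to $|\operatorname{Im}z|\leq1$, because the zeros are real and so $|Z|$ increases with $|\operatorname{Im}z|$. Define $Z'$ in the same way from the second model.

Next let $6\varsigma=\min\{1,\Omega_1-2\pi\}$, and put
\begin{equation}\label{multiplier}
S_Q(z)=\prod_{n\geq1}\frac{\sin\delta_nz}{\delta_nz},\qquad\delta_n=\varsigma\Bigl(n^{-3/2}+\frac{\mathbf 1_{n\leq Q}}{n\log Q}\Bigr).
\end{equation}
The exponential type of $S_Q$ is at most $\sum\delta_n\leq6\varsigma$, and $S_Q\geq c$ on $[0,\frac12]$. For $z=s+iy$, the $n$th factor has modulus at most $e^{\delta_n|y|}\min\{1,1/(\delta_n|s|)\}$. Counting the indices with $\delta_n|s|\geq e$ gives
\[
|S_Q(s+iy)|\leq C\exp\bigl(-\sigma_Q(s)-c|s|^{2/3}\bigr)\qquad(|y|\leq1).
\]

Let $K_0$ be the product of $S_QZZ'$ with the factors $z-v$, where $v$ runs over the at most six reflectors in $[-\frac32,\frac32)$ that lie outside the cell. Then $K_0$ vanishes at every reflector outside the cell, and $|K_0|\geq c$ at the positions $u,u'$ in the cell. Put $K_1=(z-u')K_0$. Both functions have the required spectrum and decay, by the Paley--Wiener theorem and Cauchy's estimates. Finally,
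\[
\langle\mu_0,K_1\rangle=R(u-u')K_0(u),\qquad\langle\mu_0,K_0\rangle=(R-R')K_0(u')+O(|R||u-u'|).
\]
Since $e_j\leq2|R-R'|+2|R||u-u'|$, one of $K_0,K_1$ serves as $K$.
\end{proof}

For this $K$, one has $|\langle f_{x_j},K\rangle|=|\langle\check\chi*f_{x_j},K\rangle|\leq C\nu_{x_j}$. Splitting $K$ by a partition of unity and applying Lemma~\ref{lem-local} gives
\[
e_j\leq C\nu_{x_j}+C\sum_{L\geq2}e^{-\sigma_Q(L)-\sqrt L}\,m(x_j-L,x_j+L)\,N(x_j+L).
\]
Take the $\ell^2$ norm over $\alpha\leq x_j<\beta$. For any noise bound $\epsilon$, the result is
\begin{equation}\label{recursion}
N(\beta)\leq N(\alpha)+C\epsilon(\beta)+C\sum_{L\geq2}\sqrt L\,e^{-\sigma_Q(L)-\sqrt L}\,m(\alpha-L,\beta+L)\,N(\beta+L).
\end{equation}
This holds trivially when $\beta\leq\alpha$.

\subsection{Crossing the strong reflectors}\label{sec-core}

The last ingredient is the following theorem of Levinson \cite{Le}; see also \cite[Chapter~VII]{Ko}.
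\begin{quote}
\emph{Let $u\in L^1(\mathbb R)$ satisfy $|u(-s)|\leq Ce^{-\vartheta(s)}$ for large $s>0$, where $\vartheta$ is increasing and $\int^\infty\vartheta(s)s^{-2}ds=\infty$. If $\hat u$ vanishes on an interval, then $u=0$.}
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop-core}]
For each pair of models, $\Gamma=\sup_tN(t)/\epsilon(t)$ is finite. Suppose that $\Gamma\to\infty$ along a sequence of pairs and noise bounds. The index of the sequence is suppressed, and subsequences are taken freely. Choose $t_*$ with $N(t_*)\geq\Gamma\epsilon(t_*)/2$, and put $D=N(t_*)$. Then
\begin{equation}\label{normalization}
\epsilon(t_*)=o(D),\qquad N(t_*+s)\leq2(1+s)^pD\quad(s\geq0).
\end{equation}

\emph{Step 1: the error decays rapidly above the place where it first appears.} Since $m\leq C$, one can fix $\eta>0$ and an integer $L_0$, independent of $Q$, such that $m(\alpha-L_0,\beta+L_0)\leq\eta$ implies
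\begin{equation}\label{small}
C\sum_{L\geq2}\sqrt L\,(1+L)^pe^{-\sqrt L}\,m(\alpha-L,\beta+L)\leq\tfrac12,
\end{equation}
with $C$ as in (\ref{recursion}). Choose a bounded number of points $-\infty=\xi_0<\xi_1\leq\cdots\leq\xi_n=t_*$ with $m(\xi_{i-1},\xi_i)\leq\eta$. This is possible because the intervals are open. One may assume that $n$ is constant, and that $N(\xi_i+L)/D$ converges for every $i\geq1$ and every integer $L$.

Let $i$ be the first index for which one of these limits is non-zero. It exists because $N(\xi_n)=D$. Translate so that $\xi_i=0\leq t_*$, and set $N_*(L)=\lim N(L)/D$. Then $N_*\not\equiv0$, and $N(L)\leq2(1+L)^pD$ for $L\geq0$.

Apply (\ref{recursion}) with $\alpha=\xi_{i-1}+L_0$ and an integer $\beta\leq-L_0$. The choice of $i$ gives $N(\alpha)=o(D)$. So (\ref{normalization}), (\ref{small}) and dominated convergence yield
\[
N_*(\beta)\leq\tfrac12\sup_{L\geq0}e^{-\sigma_Q(L)}(1+L)^{-p}N_*(\beta+L)\qquad(\beta\leq-L_0).
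\]
Let $v(\beta)=e^{\sigma_Q(\beta)}$ for $\beta\leq0$ and $v(\beta)=(1+\beta)^{-p}$ for $\beta\geq0$. The supremum $X$ of $vN_*$ is finite, because $\sigma_Q$ is bounded. Since $v(\beta)\leq e^{\sigma_Q(L)}(1+L)^pv(\beta+L)$, one has $vN_*\leq X/2$ for $\beta\leq-L_0$. For the remaining $\beta$, $vN_*\leq C$. Thus $X\leq C$, uniformly in $Q$. Taking $\beta=-Q$ gives
\begin{equation}\label{decay}
N_*(-Q)\leq C\exp(-c_1Q/\log Q)\qquad(Q\geq2).
\end{equation}

\emph{Step 2: the responses agree outside the band as well.} Choose admissible points $t\to-\infty$ along the sequence, so slowly that $e^{\sqrt{|t|}}\epsilon(t_*)=o(D)$, and that $N(-Q)/D$ obeys (\ref{decay}), with twice the constant, for $2\leq Q\leq|t|+1$. With $W$ evaluated at $t$, put
\[
H=D^{-1}e^{i\omega t}W[r_t]=D^{-1}\sum_{x_k\geq t}e^{i\omega x_k}Wq_{t,k}.
\]
Apply Lemma~\ref{lem-causal} to each term, and use $e_k\leq N(x_k+1)$. For a test function $\theta$ at $s$, this gives
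\begin{equation}\label{domination}
|\langle\check H,\theta\rangle|\leq C\|\theta\|\sum_{t\leq x_k\leq s+1}\frac{e_k}De^{C\sqrt{|s-x_k|}}\leq C\|\theta\|\times
\begin{cases}e^{-c|s|/\log(2+|s|)}&(s\leq0),\\ e^{C\sqrt s}&(s\geq0).\end{cases}
\end{equation}
One may therefore assume that $\check H$ converges to a distribution $h_*$, which obeys the same bounds.

Let $K$ be a fixed function with spectrum in $[-\Omega_1,\Omega_1]$ that is $O(\exp(-c|s|^{2/3}))$, along with each derivative. Then
\[
|\langle f_t,K(t+\cdot)\rangle|\leq Ce^{\sqrt{|t|}}\nu_t=o(D).
\]
By (\ref{F2}) and Lemma~\ref{lem-differences}, $\hat f_t=De^{-i\omega t}H+F^0-\overline{F^-}$, where $F^0\in\hinf$ and $F^0\prec N(t)$. The polynomial growth of $N/D$ gives $[r_t]\prec D$, and hence $F^-\prec D$. By Lemma~\ref{lem-causal}, the contribution of $F^0$ to the pairing is at most $CN(t)e^{C\sqrt{|t|}}=o(D)$. The inverse transform of $\overline{F^-}$ is supported in $s\leq0$, so its contribution is at most
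\[
CD\sum_{L\geq0}e^{C\sqrt L-c(|t|+L)^{2/3}}=o(D).
\]
The remaining term is $D\langle\check H,K\rangle$. It follows that $\langle h_*,K\rangle=0$.

Given $\theta\in C_c^\infty$, let $u=(h_**\theta)S_2$, with $S_2$ as in (\ref{multiplier}). Then $u$ is integrable, and the preceding paragraph shows that $\hat u$ vanishes on $(1-\Omega_1,\Omega_1-1)$. By (\ref{domination}), Levinson's theorem applies with $\vartheta(s)=cs/\log s$. So $u=0$, and since the zeros of $S_2$ are isolated, $h_*=0$.

More generally, let $B\in\hinf$ vary along the sequence, with $B\prec1$. Then the inverse transform of $HB$ tends to zero uniformly on bounded subsets of $C_c^\infty$. Indeed, its value on $\theta$ is $\langle\check H,\Theta\rangle$, where $\Theta(s)=\langle\check B,\theta(s+\cdot)\rangle$. The function $\Theta$ vanishes to the right of the support of $\theta$, and each of its derivatives is $O(e^{C\sqrt{|s|}})$. By (\ref{domination}), the far left contributes uniformly little. On a bounded interval the convergence $\check H\to0$ applies.

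\emph{Step 3: layer stripping.} Delete all cells above $t$. The responses of the truncated models differ by $e^{i\omega t}[r_t]=DH/W$. Fix an integer $L>0$, consider a cell with $|x_j|\leq L$, and let $f^\circ$ be the distribution $f_{x_j}$ formed from the truncated models. By (\ref{identity}),
\[
\hat f^\circ/D=e^{-i\omega x_j}HB^{(2)}+\overline{e^{-i\omega x_j}HB^{(1)}},
\]
where $B^{(i)}=e^{i\omega x_j}\varphi_i\varphi_i'/W\in\hinf$ and $B^{(i)}\prec1$. By Step~2, $f^\circ/D\to0$, uniformly over these cells.

On the other hand, $f^\circ$ is known exactly near the cell. Let the cell have coefficients $R,R'$ at offsets $u,u'$ from $x_j$, and let $u_*=\max\{u,u'\}<\frac12$. Let $\gamma$ be the product of the ratios $T'/T$ over the cells with $t\leq x_k<x_j$. For the truncated models, (\ref{delay}) shows that $g-\gamma$ and $\ell_jr_j$ lie in $e^{i\omega}\hinf$. By the separation of the cells, $\ell_j\in e^{i\omega/2}\hinf$ and $r_j-P_j\in e^{i\omega(u_*+1/2)}\hinf$. The same holds with primes. Hence (\ref{F}) gives
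\[
f^\circ(s)=\gamma^{-1}R\,\delta(s-u)-\gamma R'\delta(s-u')\qquad(-\tfrac12<s<u_*+\tfrac12).
\]
Test this against a cutoff equal to one on $[0,u_*]$, and against the same cutoff times $s-u'$. Since $c\leq\gamma\leq C$, the outcome is
\[
|\gamma^{-1}R-\gamma R'|+|R||u-u'|=o(D).
\]
Moreover $|\log\gamma|\leq C\sum_{x_k<x_j}m_ke_k\leq CN(x_j)$. Therefore
\[
e_j\leq Cm_jN(x_j)+o(D)\qquad(|x_j|\leq L),
\]
with $C$ independent of $L$. So crossing the $j$th cell multiplies $N^2$ by at most $1+Cm_j^2$, up to an error $o(D^2)$. At most $4L+1$ cells are involved, and $\sum m_j^2\leq C$. In the limit,
\[
N_*(L)\leq CN_*(-L),
\]
again with $C$ independent of $L$. Let $L\to\infty$. Since $N_*$ is non-decreasing, (\ref{decay}) forces $N_*\equiv0$, which contradicts Step~1.
\end{proof}

\section{Conclusions}

For media that transmit a fixed fraction of the energy in the measured band, Theorem~\ref{thm-sharp} gives a precise meaning to coarse layering. The dividing line is half the shortest wavelength. Two comments are in order.

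\subsection{The role of multiples}

Multiples do not move the threshold of the linear theory. They do leave a trace, namely the factor $\log M$, which arises in Section~\ref{sec-lower} from the phase shifts accumulated during transmission through the overburden. Coincidences among arrival times, on the other hand, play no part. The exact algorithm of \cite{Gi12} must tell individual arrivals apart, and so requires generic travel times. The stability of the inverse problem itself is uniform over generic and non-generic models.

\subsection{What remains open}

The constant in Theorem~\ref{thm-main} is obtained by contradiction, and its dependence on $\rho$ and on $|I|\Delta-4\pi$ has not been estimated. The critical case $\Omega\Delta=2\pi$ is not decided. For real models and bands that omit the origin, the condition $|I|\Delta>4\pi$ is shown to be sufficient, but not to be necessary. Finally, the theorems guarantee the accuracy of every model in the class that fits the data, but they do not supply a fast algorithm for finding one.

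\end{document}
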